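\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\eppa}{eppa}

\begin{document}
\title{EPPA numbers of typical graphs and of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{EPPA-witness} for a graph $G$ is a finite graph which contains $G$ as an induced subgraph and whose automorphisms extend all isomorphisms between induced subgraphs of $G$. The least order of a witness is denoted by $\eppa(G)$. Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y exhibited an $n$-vertex graph with $\eppa(G)\in\Omega(2^n/\sqrt n)$.

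We extend their theorem in two directions. First, exponential growth is typical: almost all $n$-vertex graphs satisfy $2^{cn}\leq\eppa(G)<2^n$ for an absolute constant $c>0$, where the previous lower bound was $n^{2-o(1)}$. Second, for every $d\geq 2$ the largest EPPA number of an $n$-vertex graph of maximum degree at most $d$ is $2^{(1+o(1))\min\{n,\,d\log_2 n\}}$. The lower bounds use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}
Graphs in this note are finite and subgraphs are induced. A \emph{partial automorphism} of a graph $G$ is an isomorphism between two of its subgraphs. A graph $H$ containing $G$ is an \emph{EPPA-witness} for $G$ if each partial automorphism of $G$ is the restriction of an automorphism of $H$. The \emph{EPPA number} $\eppa(G)$ is the least order of such an $H$, and $\eppa(n)$ is its maximum over graphs on $n$ vertices.

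Hrushovski~\cite{Hru} proved that witnesses always exist and that $\eppa(n)\geq 2^{n/2}$. Herwig and Lascar~\cite{HL} used Kneser graphs to show that a graph of maximum degree $d\geq2$ satisfies $\eppa(G)\leq\binom{dn}{d}\leq(en)^d$. Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN}, and independently Andr\'eka and N\'emeti (see~\cite{BCHK}), proved that $\eppa(n)\leq n2^{n-1}$. The main theorem of Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y~\cite{BCHK} is that
$$\eppa(n)\geq\binom{n-1}{\lfloor (n-1)/2\rfloor}\in\Omega(2^n/\sqrt n).$$
At the other end of the scale, the graphs with $\eppa(G)\leq2|G|$ are classified in~\cite{BBCH}.

The exponential bound of~\cite{BCHK} comes from a very special graph. Let $G_{n,d}$ consist of a star with $d$ leaves and $n-d-1$ isolated vertices. If some vertex of $G$ has exactly $a$ neighbours in an independent set of size $s$, then permuting that set shows that
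\begin{equation}\label{eq:old}
\eppa(G)\geq\binom sa
\end{equation}
(see \cite[Section~3]{BCHK}; the idea is Hrushovski's), and this is applied to $G_{n,\lfloor(n-1)/2\rfloor}$. The argument needs both a large independent set and a large degree. For the random graph $G(n,1/2)$ it gives only $n^{2-o(1)}$, and improving this is posed as a problem in~\cite{BCHK}. For $G_{n,d}$ with $d\in o(n)$ it gives only $2^{o(n)}$.

We show that neither feature is needed for an exponential bound. We prove:

\begin{theorem}\label{thm:typical}
There is a constant $c>0$ such that, asymptotically almost surely,
$$2^{cn}\leq\eppa(G(n,1/2))<2^n.$$
\end{theorem}

Thus $\log\eppa(G)\in\Theta(n)$ for almost all graphs $G$. We do not determine the base of this exponential; see Conjecture~\ref{conj:base}. For the worst case under a degree restriction we do find the exponent asymptotically. Let $\eppa(n,d)$ be the largest EPPA number of an $n$-vertex graph of maximum degree at most $d$.

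\begin{theorem}\label{thm:degree}
For all sufficiently large $n$ and all $d\geq2$,
$$\min\{(n-1)^d,\,2^{n-7n/\log n}\}\leq\eppa(n,d)\leq\min\{(en)^d,\,n2^{n-1}\}.$$
Consequently, $\log\eppa(n,d)=(1+o(1))\min\{n,d\log n\}$ uniformly in $d$. Moreover, if $(n-1)^d\leq2^{n-7n/\log n}$ then $\eppa(G_{n,d})=(n-1)^d$.
\end{theorem}

So the better of the constructions from~\cite{HL} and~\cite{EHKN} has an asymptotically optimal exponent for every $d$, and the base $2$ is already attained by a graph with $\lfloor n/\log n\rfloor$ edges. The lower bound of Theorem~\ref{thm:typical} is the case $p=1/2$ of the following.

\begin{theorem}\label{thm:gnp}
There is a constant $c>0$ such that if $p=p(n)\leq1/2$ and $np\to\infty$ then, asymptotically almost surely, $\eppa(G(n,p))\geq2^{cnp}$.
\end{theorem}

When $np\geq\log n$, the Herwig--Lascar bound shows that the exponent here is correct up to a factor $\mathcal O(\log n)$.

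Logarithms are binary, and ``a.a.s.'' abbreviates ``asymptotically almost surely''. A \emph{section} of a group is a quotient of a subgroup. We often use that a simple section of $\Gamma$ is a section of $K$ or of $\Gamma/K$, for any normal subgroup $K$.

\section{Upper bounds}
We need two kinds of witnesses besides those mentioned above.

\subsection{Hamming graphs}
Write $z$ for the centre of the star in $G_{n,d}$, $B$ for its set of leaves and $C$ for the set of isolated vertices, and put $A=B\cup C$. The following construction is a product version of the one in~\cite{HL}.

\begin{lemma}\label{lem:hamming}
If $2\leq d\leq n-1$ then $\eppa(G_{n,d})\leq(n-1)^d$.
\end{lemma}
\begin{proof}
The vertices of $H$ are the functions $B\to A$, two being adjacent if they agree in exactly one coordinate. Identify $a\in A$ with the constant function with value $a$, and $z$ with the inclusion map. Two distinct vertices of $G_{n,d}$ then agree in coordinate $b$ if and only if they form the edge $zb$, so $G_{n,d}$ is a subgraph of $H$.

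A partial automorphism $f$ maps the edges inside its domain bijectively to the edges inside its range. This gives a partial permutation of $B$, which we extend to a permutation $\sigma$. Vertices $u,v$ of the domain agree in coordinate $b$ if and only if $f(u),f(v)$ agree in coordinate $\sigma(b)$. Hence $u(b)\mapsto f(u)(\sigma(b))$ is a partial permutation of $A$, which we extend to a permutation $\tau_b$. Applying $\tau_b$ in each coordinate $b$ and then permuting the coordinates by $\sigma$ is an automorphism of $H$ extending $f$.
\end{proof}

\subsection{Symplectic graphs}
Symplectic graphs are well-known finite approximations of the countable random graph (see e.g.~\cite{YBK}). They are symmetric because of Witt's theorem: every isometry between subspaces of a non-degenerate symplectic space extends to an isometry of the whole space. We show that for a random graph dimension at most $n$ suffices.

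\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:typical}]
Let $G=G(n,1/2)$ have vertex set $V$, and let $P$ be its adjacency matrix over $\mathbb F_2$. Call a non-zero $x\in\ker P$ \emph{bad} if its support lies in the domain of a partial automorphism which moves some vertex.

Suppose first that there is no bad vector. The matrix $P$ induces a non-degenerate alternating form on $E=\mathbb F_2^V/\ker P$. Let $H$ be the graph on $E\setminus\{0\}$ in which non-orthogonal vectors are adjacent, and send each $v\in V$ to the class of the corresponding basis vector. If a partial automorphism $f$ moves a vertex, then its domain is sent to a linearly independent family, and so is its range. Any two vertices form the domain of such an $f$, so we have embedded $G$ in $H$. By Witt's theorem each such $f$ extends to an automorphism of $H$, and the other partial automorphisms extend to the identity. Hence $\eppa(G)\leq|H|<2^n$.

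It remains to show that a.a.s.\ there is no bad vector. We first claim that in a uniformly random graph on at most $n$ vertices, a fixed set $D$ of size $s\geq n/4$ is the domain of a partial automorphism moving some vertex with probability $2^{-\Omega(n)}$. There are at most $n^{2t}$ injections $f$ with domain $D$ which move exactly $t\geq1$ vertices. For each of them, at least $t(s-2)/2$ pairs $e\subseteq D$ satisfy $f(e)\neq e$. The conditions that $e$ and $f(e)$ are both edges or both non-edges form disjoint paths and cycles, so at least half of them are independent. The claim follows by summing $n^{2t}2^{-t(s-2)/4}$ over $t\geq 1$.

Now fix $x\neq0$ with support $Z$, and let $w\in Z$. Since $x^TPx=0$, we have $Px=0$ if and only if $(Px)_v=0$ for all $v\neq w$. For every choice of $G-w$, exactly one choice of the edges at $w$ achieves this. So $\mathbb P[Px=0]=2^{1-n}$, and $G-w$ is uniformly random conditionally on $Px=0$. In particular, a.a.s.\ no non-zero vector of $\ker P$ has $|Z|<n/3$.

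Let $|Z|\geq n/3$. If $x$ is bad because of $f$, pick $u$ with $f(u)\neq u$ and $w\in Z\setminus\{u,f(u)\}$. The restriction of $f$ to $D=(Z\cup\{u\})\setminus(\{w\}\cup f^{-1}(\{w\}))$ is a partial automorphism of $G-w$ moving $u$. There are $\mathcal O(n^3)$ possible pairs $(w,D)$, so by the claim $x$ is bad with probability at most $2^{1-n}2^{-\Omega(n)}$. Summing over $x$ completes the proof.
\end{proof}

\section{Lower bounds}
We forget the edges of the witness and keep only the permutations. The aim is to show that if these act on few points, then the group they generate maps an edge of $G$ to a non-edge.

\subsection{Representations}
Fix a graph $G$ with vertex set $V$, where $|V|=n\geq2$. For distinct $u,v\in V$, let $S_{uv}$ be the set of vertices other than $u,v$ which are adjacent to both of them or to neither. The \emph{swap} of $u$ and $v$ is the partial automorphism which exchanges them and fixes $S_{uv}$ pointwise.

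A \emph{representation} of $G$ consists of a finite set $\Omega$, a map $\varphi\colon V\to\Omega$ and, for each inclusion-maximal partial automorphism $f$, a permutation $g_f$ of $\Omega$ such that $g_f\varphi(v)=\varphi(f(v))$ for all $v$ in the domain of $f$. Its \emph{group} $\Gamma$ is generated by the $g_f$. Every partial automorphism is then realised by an element of $\Gamma$. A \emph{weak representation} is defined in the same way, with $f$ ranging over the swaps only.

In both cases $\varphi(V)$ lies in a single orbit, to which we can restrict to get a \emph{transitive} representation. A $\Gamma$-invariant partition of $\Omega$ gives a \emph{quotient} representation on the set of blocks. If a transitive representation has constant $\varphi$ then $|\Omega|=1$, because all generators fix the value of $\varphi$.

A \emph{set representation} of $G$ consists of permutations $g_f$, indexed by the maximal partial automorphisms, which generate a transitive group on a finite set $\Delta$, together with sets $X_v\subseteq\Delta$ of a common size $1\leq\ell\leq|\Delta|/2$ such that $g_fX_v=X_{f(v)}$. Its \emph{cost} is $(|\Delta|/\ell)^\ell$, which is at least $2^\ell$.

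All our lower bounds follow from one criterion.

\begin{proposition}\label{prop:main}
There is a constant $m_0$ with the following property. Let $G$ be neither complete nor edgeless, and let integers $m\geq m_0$, $k$ and a real $N\geq1$ satisfy
$$N\leq 2^m/m\qquad\text{and}\qquad k\geq m+1+4\log N/\log m.$$
Assume that:
\begin{enumerate}
\item[(a)] $|S_{uv}|\geq k$ for all distinct $u,v\in V$;
\item[(b)] $\varphi$ is constant in every weak representation of $G$ on at most $N$ points whose group has no section $\Alt(m)$;
\item[(c)] the sets $X_v$ are pairwise disjoint in every set representation of $G$ of cost at most $N$.
\end{enumerate}
Then $\eppa(G)>N$.
\end{proposition}

A map $\varphi$ from a set $U$ to a $\Gamma$-set is \emph{$\kappa$-symmetric}, where $\kappa\leq|U|$, if the images of all $\kappa$-tuples of distinct elements of $U$ lie in one $\Gamma$-orbit. This implies the same for smaller $\kappa$, and a $2$-symmetric map is constant or injective. A family $(X_v)$ is a \emph{sunflower} with \emph{core} $K$ if $X_u\cap X_v=K$ for all $u\neq v$.

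\begin{lemma}\label{lem:sunflower}
Let $(X_v)_{v\in U}$ be subsets of a $\Gamma$-set such that $v\mapsto X_v$ is $\kappa$-symmetric, $\kappa\geq3$, and $|X_v|<\kappa-1$ for all $v$. Then they form a sunflower.
\end{lemma}
\begin{proof}
Otherwise some element lies in $X_u\cap X_v$ but not in $X_w$, for distinct $u,v,w$. Choose a $\kappa$-set $S\supseteq\{u,v,w\}$. The element lies in exactly $t$ of the sets indexed by $S$, where $2\leq t\leq\kappa-1$. By symmetry, for every $t$-set $T\subseteq S$ some element lies in exactly those of these sets which are indexed by $T$. Hence $|X_u|\geq\binom{\kappa-1}{t-1}\geq\kappa-1$, a contradiction.
\end{proof}

We will also use the following remark. If a sunflower $(X_v)_{v\in V}$ satisfies $g_fX_v=X_{f(v)}$, then its core is $\Gamma$-invariant, since the domain of each maximal $f$ has at least two vertices.

\subsection{Group-theoretic ingredients}
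We use four known results.
\begin{enumerate}
\item[(F1)] (Jordan, Liebeck; see~\cite[Theorem~5.2A]{DM}.) Let $t=|\Delta|$ be sufficiently large and let $\Lambda\leq\Alt(\Delta)$ have index at most $2^t/t$. Then there is a unique $X\subseteq\Delta$ with $|X|<t/2$ such that $\Lambda$ stabilises $X$ and contains $\Alt(\Delta\setminus X)$. (The cited theorem covers all indices below $\frac12\binom t{\lfloor t/2\rfloor}$.)
\item[(F2)] (Feit--Tits~\cite{FT}, with the minimal degree of a projective representation of $\Alt(m)$; see~\cite[Section~5.3]{KL}.) If $m$ is sufficiently large and $\Alt(m)$ is a section of $\GL_r(q)$, then $r\geq m-2$.
\item[(F3)] (The classification; see~\cite[Chapter~5, in particular Table~5.2.A]{KL}.) A non-abelian finite simple group has soluble outer automorphism group. It is alternating, sporadic, exceptional of Lie type, or classical. The exceptional groups are sections of groups $\GL_{248}(q)$. In a classical group whose natural module has sufficiently large dimension $r$, every proper subgroup has index at least $2^{r-2}$.
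\item[(F4)] (Pyber--Shalev~\cite{PS}.) For an absolute constant $C_0$, there are at most $t^{C_0\log t}$ conjugacy classes of primitive subgroups of $\Sym(t)$.
\end{enumerate}
The \emph{local group} of an invariant partition of a transitive group is the group induced on a block by the stabiliser of that block.

\begin{lemma}\label{lem:section}
Let $m$ be sufficiently large, let $\Gamma$ be a transitive permutation group of degree at most $2^m/m$, and let $M$ be a minimal normal subgroup of $\Gamma$. If the local group of the partition into $M$-orbits has a section $\Alt(m)$, then $M$ is a direct power of $\Alt(t)$ for some $t\geq m$.
\end{lemma}
\begin{proof}
The group $M$ is a direct power of a simple group $T$. Let $F$ be an $M$-orbit and let $Q$ be the local group on $F$. Then $M$ induces a transitive normal subgroup $T^i$ of $Q$. The centraliser of a transitive group is semiregular, so the centraliser of $T^i$ in $Q$ has order at most $|F|<m!/2$. Hence $\Alt(m)$ is a section of $\Aut(T^i)$. If $T$ has prime order $q$, then (F2) gives $|F|=q^i\geq2^{m-2}$, which is impossible.

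So $T$ is non-abelian and $\Aut(T^i)=\Aut(T)\wr\Sym(i)$. Choose a minimal set of factors of $T^i$ whose product is transitive, say of size $i'$. When these factors are added one at a time, each acts non-trivially on the orbits of the product of the previous ones, and so multiplies the common orbit size by at least $5$. Thus $5^{i'}\leq|F|$. The product of the other factors is semiregular, so $60^{i-i'}\leq|F|$. Therefore $i\leq\log|F|<m$.

It follows that $\Alt(m)$ is a section of $\Aut(T)$, and hence of $T$. As $m$ is large, $T$ is neither sporadic nor exceptional. If $T$ were classical, (F2) and (F3) would give $|F|\geq2^{m-4}>2^m/m$. So $T$ is alternating of degree at least $m$.
\end{proof}

\subsection{Lifting symmetry from a quotient}
Throughout this subsection we assume the hypotheses of Proposition~\ref{prop:main}. Note that $k\leq n-2$ and $\log N<m$. In the next two lemmas $(\Omega,\varphi)$ is a transitive representation with group $\Gamma$ and $|\Omega|\leq N$, and $\kappa$ is an integer with $m+1\leq\kappa\leq k$.

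The first lemma uses (F1) to attach a small set to each point. This is a standard device, see e.g.~\cite[Section~8.4]{Bab}.

\begin{lemma}\label{lem:alt}
Let $M$ be a minimal normal subgroup of $\Gamma$ which is a direct power of $\Alt(t)$, where $t\geq m$. If the quotient by the $M$-orbits is $\kappa$-symmetric, then so is $\varphi$.
\end{lemma}
\begin{proof}
Write $M=\Alt(\Delta_1)\times\dots\times\Alt(\Delta_j)$ and let $\Delta$ be the disjoint union of the $\Delta_i$. Identifying $\Delta_i$ with the set of subgroups of index $t$ in the $i$-th factor, we let $\Gamma$ act on $\Delta$ by conjugation. This action is transitive and extends that of $M$.

For $x\in\Omega$, apply (F1) to the stabiliser of $x$ in each factor, and let $X_x\subseteq\Delta$ be the union of the resulting sets. By uniqueness, $X_{gx}=gX_x$ for $g\in\Gamma$. The pointwise stabiliser of $X_x$ in $M$ fixes $x$, so $X_x\neq\emptyset$. The $M$-orbit of $x$ maps onto that of $X_x$, and therefore
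\begin{equation}\label{eq:cost}
2^{|X_x|}\leq\prod_{i=1}^j\binom{t}{|X_x\cap\Delta_i|}\leq N.
\end{equation}
Write $X_v$ for $X_{\varphi(v)}$. We claim that the sets $X_v$ are pairwise disjoint, and that any $\kappa$ of them together miss at least two points of each $\Delta_i$.

Put $J_v=\{i:X_v\cap\Delta_i\neq\emptyset\}$ and $E_v=\{(i,|X_v\cap\Delta_i|):i\in J_v\}$. These sets depend only on the $M$-orbit of $\varphi(v)$, so both families are $\kappa$-symmetric. Their members have size at most $\log N<\kappa-1$, so both families are sunflowers by Lemma~\ref{lem:sunflower}, and their cores are $\Gamma$-invariant. As $\Gamma$ is transitive on the factors, either the $J_v$ are pairwise disjoint, or all of them equal $\{1,\dots,j\}$. In the first case the claim holds, because $|X_v\cap\Delta_i|<t/2$.

In the second case the $E_v$ have a non-empty core. Otherwise the $n$ positive integers $|X_v\cap\Delta_1|$ would be distinct, although they are at most $\log N<n$. By invariance of the core, there is $l$ with $|X_v\cap\Delta_i|=l$ for all $v$ and $i$. So we have a set representation of cost $(t/l)^{jl}$, which is at most $N$ by~\eqref{eq:cost}. By (c) the $X_v$ are pairwise disjoint. Each of them meets each $\Delta_i$ and $\kappa\leq n-2$, so the claim follows.

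Now let $(x_1,\dots,x_\kappa)$ and $(y_1,\dots,y_\kappa)$ be the images under $\varphi$ of two tuples of distinct vertices. After applying an element of $\Gamma$ to the first tuple, we may assume that $y_s=\mu_sx_s$ with $\mu_s\in M$ for each $s$. By the claim, the restrictions of the $\mu_s$ to the sets $X_{x_s}$ combine into a partial permutation of $\Delta$. It respects the $\Delta_i$ and is undefined on at least two points of each of them, so it extends to some $\mu\in M$. Then $\mu_s^{-1}\mu$ fixes $X_{x_s}$ pointwise, and hence fixes $x_s$. Thus $\mu x_s=y_s$ for all $s$.
\end{proof}

\begin{lemma}\label{lem:lift}
Consider an invariant partition of $\Omega$ with at least two blocks whose local group has no section $\Alt(m)$. If the quotient is $\kappa$-symmetric, then $\varphi$ is $(\kappa-4)$-symmetric.
\end{lemma}
\begin{proof}
Let $F_v$ be the block containing $\varphi(v)$, and put $F_T=\bigcup_{v\in T}F_v$ for $T\subseteq V$. The quotient map is $2$-symmetric and not constant, so the blocks $F_v$ are distinct. Put $j=\kappa-5$. We first use the classical method of shrinking supports by commutators to prove:
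\begin{itemize}
\item[$(*)$] If $R,T\subseteq V$ are disjoint, $|R|=5$, $|T|\leq j$ and $\sigma\in\Alt(R)$, then some $\gamma\in\Gamma$ fixes $F_T$ pointwise and maps $F_v$ to $F_{\sigma(v)}$ for all $v\in R$.
\end{itemize}
Fix a $\kappa$-set $S\supseteq R\cup T$. The setwise stabiliser $\Lambda$ of $F_S$ induces $\Sym(S)$ on its blocks. For $I\subseteq S$, let $\Lambda_I$ be the pointwise stabiliser of $F_{S\setminus I}$ in $\Lambda$. Call $I$ \emph{good} if the group induced by $\Lambda_I$ on $I$ contains $\Alt(I)$.

Each set $I=S\setminus\{w\}$ is good. Indeed, the stabiliser of $F_w$ in $\Lambda$ induces $\Sym(I)$, and $\Lambda_I$ is the kernel of its action on $F_w$. If $I$ were not good, this normal subgroup would act trivially on $I$. Then $\Sym(I)$ would be a section of the local group, contrary to $|I|\geq m$.

If $I$ and $I'$ are good and $|I\cap I'|\geq5$, then $I\cap I'$ is good. To see this, take $g\in\Lambda_I$ and $g'\in\Lambda_{I'}$ inducing arbitrary elements of $\Alt(I\cap I')$ on $S$. For $w\in S\setminus(I\cap I')$, both stabilise $F_w$ and one of them fixes it pointwise. So $[g,g']\in\Lambda_{I\cap I'}$, and these commutators generate a group inducing $\Alt(I\cap I')$. It follows that $R$ is good, which proves $(*)$.

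For $x\in F_u$ and $y\in F_v$, where possibly $u=v$, write $x\sim y$ if there are a $j$-set $T\subseteq V\setminus\{u,v\}$ and $g\in\Gamma$ such that $g$ fixes $F_T$ pointwise and $gx=y$. If this holds for one $T$, then it holds for all. It suffices to check this for $T'=(T\setminus\{a\})\cup\{b\}$, where $a\in T$ and $b\notin T\cup\{u,v\}$. Apply $(*)$ to a $5$-set $R\subseteq T\cup\{b\}$ containing $a,b$ and to a permutation sending $b$ to $a$. We get $\gamma$ which maps $F_T$ onto $F_{T'}$ and fixes $F_u\cup F_v$ pointwise, and $\gamma g\gamma^{-1}$ is as required.

As $T$ can be chosen to avoid any three vertices, $\sim$ is an equivalence relation on $F_V$. Let $Y$ be the set of its classes. By $(*)$, for all $u,v\in V$ there is $\gamma_{uv}\in\Gamma$ which maps $F_u$ onto $F_v$ and satisfies $\gamma_{uv}x\sim x$ for all $x\in F_u$. In particular, each class meets each $F_v$.

Let $g\in\Gamma$ realise the swap of $u$ and $v$, and put $D=S_{uv}\cup\{u,v\}$. By (a), the relation between two points of $F_D$ can be tested with a set $T\subseteq D$. Conjugating by $g$, we see that $g$ preserves $\sim$ on $F_D$, and so it induces a permutation $q_{uv}$ of $Y$. These permutations and the map $v\mapsto[\varphi(v)]$ form a weak representation on $Y$.

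Fix $o\in V$, and let $Q$ be the group induced on $Y$ by those elements of $\Gamma$ which stabilise $F_o$ and preserve $\sim$ on it. This is a section of the local group. With $g$ as above and $w\in S_{uv}$, the element $\gamma_{wo}g\gamma_{wo}^{-1}$ stabilises $F_o$ and induces $q_{uv}$, so $q_{uv}\in Q$. Hence the group of the weak representation has no section $\Alt(m)$, and by (b) all the points $\varphi(v)$ are equivalent.

Consequently, replacing one entry of a $(j+1)$-tuple of distinct vertices by a new vertex does not change the orbit of its image. Any two such tuples are linked by a sequence of replacements, so $\varphi$ is $(j+1)$-symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $\kappa(\Omega)=k-4\lfloor\log|\Omega|/\log m\rfloor$. We show by induction on $|\Omega|$ that every transitive representation with $|\Omega|\leq N$ is $\kappa(\Omega)$-symmetric. Note that $m+1\leq\kappa(\Omega)\leq k$.

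Among the invariant partitions whose local group has no section $\Alt(m)$, choose one with the fewest blocks, and let $\Omega'$ be the quotient. (The partition into singletons qualifies.) If $|\Omega'|=1$, then $\Gamma$ has no section $\Alt(m)$, so $\varphi$ is constant by (b) and we are done.

Otherwise let $M$ be a minimal normal subgroup of the group induced on $\Omega'$, and let $\Omega''$ be the set of its orbits. By the choice of $\Omega'$, the local group of $\Omega\to\Omega''$ has a section $\Alt(m)$. This group embeds in the wreath product of the local groups of $\Omega\to\Omega'$ and $\Omega'\to\Omega''$, so the last of these has a section $\Alt(m)$. By Lemma~\ref{lem:section}, $M$ is a direct power of $\Alt(t)$ with $t\geq m$. In particular $|\Omega''|\leq|\Omega|/m$, and so $\kappa(\Omega'')\geq\kappa(\Omega)+4$.

By induction, the representation on $\Omega''$ is $\kappa(\Omega'')$-symmetric. By Lemma~\ref{lem:alt} so is the one on $\Omega'$, and by Lemma~\ref{lem:lift} the one on $\Omega$ is $\kappa(\Omega)$-symmetric.

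An EPPA-witness with at most $N$ vertices would now give a $2$-symmetric representation by automorphisms of the witness. One of these automorphisms would map an edge to a non-edge, which is absurd.
\end{proof}

\subsection{Stars}
\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The upper bound is that of~\cite{HL} and~\cite{EHKN}. (A graph of maximum degree at most one has a perfect matching on $2n$ vertices as a witness.) For the lower bound, let $2\leq d\leq n/\log n$ and apply Proposition~\ref{prop:main} to $G_{n,d}$ with
$$k=n-d-2,\qquad m=n-\lceil6n/\log n\rceil,\qquad N=\min\{(n-1)^d-1,\,2^m/m\}.$$
For large $n$ the numerical conditions hold, and (a) is immediate. We keep the notation $z,A,B,C$ from Section~2.

In a weak representation, the swaps inside the independent set $A$ realise all permutations of $A$. If there is no section $\Alt(m)$, then $\varphi$ is not injective on $A$, and so it is constant on $A$. The swap of $z$ and a vertex of $C$ fixes another vertex of $C$, so $\varphi(z)$ has the same value. This proves (b).

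Consider a set representation of cost at most $N$, so that $\ell\leq\log N<m$. By Lemma~\ref{lem:sunflower}, the sets $X_v$ form a sunflower on each of the independent sets $A$ and $C\cup\{z\}$. As $|C|\geq2$, the two sunflowers have the same core $K$. So $X_u\cap X_v=K$ for every non-adjacent pair $u,v$. A partial automorphism whose domain is an edge can be extended by fixing a vertex of $C$, so the domain of each maximal one contains a non-adjacent pair. Hence $K$ is invariant, and $K=\emptyset$ by transitivity. It follows that $|\Delta|\geq(n-1)\ell$. If $X_z$ met $X_b$ for some $b\in B$, it would meet all $d$ of these disjoint sets. Then $\ell\geq d$, and the cost would be at least $(n-1)^d>N$. This proves (c).

Since $2^m/m\geq2^{n-7n/\log n}$ for large $n$, we obtain
$$\eppa(G_{n,d})\geq\min\{(n-1)^d,\,2^{n-7n/\log n}\}.$$
For $d=\lfloor n/\log n\rfloor$ the second term is the smaller one, so this graph also gives the lower bound for all larger $d$. Finally, if the first term is at most the second, then $d\leq n/\log n$ and Lemma~\ref{lem:hamming} gives equality.
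\end{proof}

\subsection{Random graphs}
In the next two lemmas $G=G(n,p)$ with $p\leq1/2$ and $np^2\geq20$. Put $m=\lfloor np/100\rfloor$ and $N=2^{cnp}$, where $0<c\leq1/200$ is a constant with $c(2+C_0c)\leq1/20$. Standard estimates show that a.a.s.\ $G$ and its complement are connected and have minimum degree at least $np/2$.

To verify (b) we use the Sauer--Shelah lemma~\cite{Sau,She}. A family of sets \emph{shatters} $I$ if every subset of $I$ is the intersection of $I$ with a member of the family. The lemma implies that, for $1\leq m\leq n$, a family of subsets of a set of size at most $n$ which shatters no $m$-set has at most $(en/m)^m$ members.

\begin{lemma}\label{lem:b}
A.a.s.\ $G$ satisfies condition \textup{(b)}.
\end{lemma}
\begin{proof}
First, in any weak representation $\varphi$ is constant or injective. Otherwise there is a fibre $K\neq V$ of $\varphi$ with $|K|\geq2$. For distinct $u,w\in K$ and $v\notin K$ we have $w\notin S_{uv}$, since the swap of $u$ and $v$ moves $\varphi(u)=\varphi(w)$. So $wv$ is an edge exactly when $wu$ is not. Then $K$ is a clique with no edges to $V\setminus K$, or an independent set joined to all of $V\setminus K$. Both contradict connectivity of $G$ and its complement.

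Suppose that (b) fails. Restrict the offending weak representation to the orbit containing $\varphi(V)$, and pass to a primitive quotient with at least two points. Its map is not constant, so it is injective. We obtain a pair $(\Gamma,\varphi)$, where $\Gamma$ is a primitive group of degree at most $N$ with no section $\Alt(m)$ and $\varphi$ is an injection of $V$ into its points, such that $\Gamma$ realises every swap of $G$. By (F4), up to isomorphism there are at most
$$N^{1+C_0\log N+n}\leq2^{n^2p/20}$$
candidates for $(\Gamma,\varphi)$, and this list does not depend on $G$.

Fix $U\subseteq V$ of size $\lfloor n/2\rfloor$. A.a.s.\ every vertex outside $U$ has at least $np/4$ neighbours in $U$; call this event $\mathcal D$. Fix a candidate $(\Gamma,\varphi)$ and condition on the subgraph on $U$. For $v\notin U$, let $\mathcal X_v$ be the family of all $X\subseteq U$ with the following property: for every $u\in U$, some element of $\Gamma$ exchanges $\varphi(u)$ and $\varphi(v)$ and fixes $\varphi(w)$ for all $w\in U\setminus\{u\}$ satisfying
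$$w\in X\iff uw\text{ is an edge}.$$
If $\Gamma$ realises all swaps, then the neighbourhood of $v$ in $U$ belongs to $\mathcal X_v$.

Suppose that $\mathcal X_v$ shatters $I$. For each $u\in I$, choose $X\in\mathcal X_v$ which agrees on $I$ with the neighbourhood of $u$. The corresponding element of $\Gamma$ acts on $\varphi(I\cup\{v\})$ as the transposition of $\varphi(u)$ and $\varphi(v)$. These transpositions generate the symmetric group, so $\Sym(|I|+1)$ is a section of $\Gamma$ and $|I|<m$. Using $100e\leq2^9\leq p^{-9}$, we get
$$|\mathcal X_v|\leq(en/m)^m\leq(100e/p)^{np/100}\leq p^{-np/10}.$$
A given set of size at least $np/4$ is the neighbourhood of $v$ in $U$ with probability at most $p^{np/4}$. These neighbourhoods are independent for the at least $n/2$ vertices $v\notin U$. So the probability that $\mathcal D$ holds and $\Gamma$ realises all swaps is at most
$$\bigl(p^{np/4-np/10}\bigr)^{n/2}\leq2^{-3n^2p/40}.$$
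Summing over all candidates gives at most $2^{-n^2p/40}$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:c}
A.a.s.\ $G$ satisfies condition \textup{(c)}.
\end{lemma}
\begin{proof}
Let $W$ be the neighbourhood of a vertex $u$ in $G$ or in its complement, and let $s=|W|\geq np/2$. For $\alpha,\beta,\gamma\in\{0,\dots,n\}$, let $P(\alpha,\beta,\gamma)$ be the real $W\times W$ matrix with entries $\alpha$ on the diagonal, $\beta$ on edges and $\gamma$ on non-edges. We claim that a.a.s.\ all these matrices with $\beta\neq\gamma$ have rank greater than $s/2$.

Condition on the edges at $u$. A symmetric matrix of rank $r$ has an invertible principal submatrix on some $r$-set $R$, and it is determined by the rows indexed by $R$. So, given $\alpha$, $\beta\neq\gamma$ and $R$ with $|R|\leq s/2$, the edges meeting $R$ leave at most one possibility for the graph on $W\setminus R$. This possibility has probability at most $(1-p)^{s^2/9}\leq e^{-10s/9}$, because $ps\geq10$. There are at most $2^s(n+1)^3$ choices of $(R,\alpha,\beta,\gamma)$ and $2n$ choices of $(u,W)$. As $s\geq\sqrt n$, the claim follows.

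Now take a set representation of cost at most $N$, so that $\ell\leq\log N\leq np/200$. For $u$ and $W$ as above, consider the indicator vectors in $\mathbb R^{X_u}$ of the sets $X_u\cap X_v$, $v\in W$. Their inner products $|X_u\cap X_v\cap X_w|$ are preserved by partial automorphisms, so their Gram matrix is some $P(\alpha,\beta,\gamma)$. Its rank is at most $\ell<s/2$, hence $\beta=\gamma$. If $\alpha\neq\beta$ then the rank would be at least $s-1$. So $\alpha=\beta=\gamma$, which means that $X_u\cap X_v$ does not depend on $v\in W$.

By connectivity, $X_u\cap X_v$ is the same set $K^+$ for all edges $uv$, and the same set $K^-$ for all non-edges. Both sets lie in every $X_v$, so $K^+=K^-$. Thus the $X_v$ form a sunflower. Its core is an invariant proper subset of $\Delta$, and is therefore empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Suppose first that $np^2\geq20$. Each $|S_{uv}|$ is binomial with mean at least $(n-2)/2$, so a.a.s.\ (a) holds with $k=\lfloor n/3\rfloor$. The numerical conditions of Proposition~\ref{prop:main} hold for large $n$, and Lemmas~\ref{lem:b} and~\ref{lem:c} give (b) and (c). Hence a.a.s.\ $\eppa(G)>2^{cnp}$.

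If $np^2<20$, then \eqref{eq:old} suffices. Put $t=\lfloor np/200\rfloor$. A.a.s.\ a fixed vertex has at least $t$ neighbours and $t$ non-neighbours; choose $t$ of each before exposing the other edges. The number of edges among the chosen vertices is binomial with mean at most $2t^2p\leq t/5$, so a.a.s.\ it is at most $t/2$. Deleting an endpoint of each edge leaves an independent set with at least $t/2$ neighbours and at least $t/2$ non-neighbours of the fixed vertex. So $\eppa(G)\geq2^{t/2}$, and the theorem follows after decreasing $c$ if necessary.
\end{proof}

Taking $p=1/2$ completes the proof of Theorem~\ref{thm:typical}.

\section{Further directions and questions}
The constant in Theorem~\ref{thm:typical} is small. We expect that the upper bound has the correct base, but we have not been able to prove it.

\begin{conjecture}\label{conj:base}
A.a.s.\ $\eppa(G(n,1/2))=2^{n-o(n)}$.
\end{conjecture}

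Optimising the constants above would not be enough. Condition (a) forces $m<n/2$ for this graph, while a linear group acting on $2^{n/2}$ points can already have alternating sections of degree about $n/2$. A proof would have to analyse such groups, whereas Lemma~\ref{lem:section} excludes them.

For sparser random graphs a logarithmic factor remains in the exponent. Theorem~\ref{thm:degree} suggests what the answer should be.

\begin{question}
Is $\log\eppa(G(n,p))\in\Theta(\min\{n,np\log n\})$ a.a.s.\ whenever $\log n/n\leq p\leq1/2$?
\end{question}

Finally, the classification enters our argument through (F2)--(F4), while the bound~\eqref{eq:old} is elementary.

\begin{question}
Can the lower bound of Theorem~\ref{thm:typical} be proved without the classification of finite simple groups?
\end{question}

\begin{thebibliography}{EHKN20}
\bibitem[Bab15]{Bab} L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, arXiv:1512.03547.
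\bibitem[BBCH26]{BBCH} D.~Bradley-Williams, S.~Brenner, P.~J.~Cameron and J.~Hubi\v cka, \emph{Graphs with small EPPA witnesses}, arXiv:2612.19397.
\bibitem[BCHK25]{BCHK} D.~Bradley-Williams, P.~J.~Cameron, J.~Hubi\v cka and M.~Kone\v cn\'y, \emph{EPPA numbers of graphs}, J. Combin. Theory Ser. B 170 (2025); arXiv:2311.07995.
\bibitem[DM96]{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem[EHKN20]{EHKN} D.~M.~Evans, J.~Hubi\v cka, M.~Kone\v cn\'y and J.~Ne\v set\v ril, \emph{EPPA for two-graphs and antipodal metric spaces}, Proc. Amer. Math. Soc. 148 (2020), 1901--1915.
\bibitem[FT78]{FT} W.~Feit and J.~Tits, \emph{Projective representations of minimum degree of group extensions}, Canad. J. Math. 30 (1978), 1092--1102.
\bibitem[HL00]{HL} B.~Herwig and D.~Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000), 1985--2021.
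\bibitem[Hru92]{Hru} E.~Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica 12 (1992), 411--416.
\bibitem[KL90]{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
\bibitem[PS97]{PS} L.~Pyber and A.~Shalev, \emph{Asymptotic results for primitive permutation groups}, J. Algebra 188 (1997), 103--124.
\bibitem[Sau72]{Sau} N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A 13 (1972), 145--147.
\bibitem[She72]{She} S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. 41 (1972), 247--261.
\bibitem[YBK26]{YBK} J.~Yang, M.~Boja\'nczyk and B.~Klin, \emph{The finite length property of the Rado graph and friends}, arXiv:2605.21681.
\end{thebibliography}
\end{document}
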